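\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Coherent systems with one section]{Hodge polynomials of moduli spaces of coherent systems on elliptic curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

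\keywords{Coherent system, elliptic curve, Hodge polynomial, Quot scheme}
\subjclass[2020]{Primary: 14H60; Secondary: 14D20, 14F08}

\begin{abstract}
We give a short proof of the formulas of Lange and Newstead for the Hodge polynomials of moduli spaces of coherent systems with one section on an elliptic curve. A Fourier-Mukai transform reduces the problem to rank $0$ or rank $2$, where the objects can be listed directly. The reduction also proves their isomorphism theorem, and it removes the restriction on $\gcd(n,d)$ from their formula for small stability parameter.
\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $C$ be a complex elliptic curve and let $n\ge2$, $d\ge1$. By a {\it pair of type $(n,d)$} we mean a vector bundle $E$ on $C$ of rank $n$ and degree $d$ together with a non-zero section $s$. Up to isomorphism this is the same thing as a coherent system $(E,\CC s)$ of type $(n,d,1)$. The pair is {\it $\alpha$-stable}, for a real number $\alpha$, if
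$$
\frac{\deg F+\alpha\dim V}{\rk F}<\tau:=\frac{d+\alpha}{n}
$$
whenever $F\subset E$ is a non-zero subbundle, $V\subset\CC s\cap H^0(F)$ and $(F,V)\ne(E,\CC s)$. We write $G(\alpha;n,d,1)$ for the moduli space of $\alpha$-stable pairs and $G_0(n,d,1)$ for this space when $\alpha>0$ is small. Replacing $d$ by a line bundle $N$ of degree $d$ means imposing $\det E\simeq N$.

Lange and Newstead \cite{ln} found the Hodge polynomials $\e(u,v)$ of two series of these spaces. Our purpose is to prove both results more simply. Throughout, $q=uv$ and $e=(1+u)(1+v)$. Sections 2 and 3 contain the tools. In section 4 we obtain the first result, which is \cite[Theorem 5.9]{ln}.\\

\noindent
{\bf Theorem \ref{thmA}.} {\it If $\gcd(n,d)=2$ and $r=d/2$, then
$$
\e_{G_0(n,N,1)}=\frac{1-q^r}{(1-q)^2(1+q)}\left\{(u+v)(q-q^r)+(1+q)(1-q^{r+1})\right\}
$$
and $\e_{G_0(n,d,1)}=e\cdot\e_{G_0(n,N,1)}$.}\\

The original proof distinguishes three kinds of semistable bundle and computes six Hodge polynomials, two of them from the eigenspaces of an involution on cohomology. We observe instead that a Fourier-Mukai transform turns the stable pairs into the quotients of length $\gcd(n,d)$ of one fixed vector bundle. These are easily listed, with no case distinction and for any value of $\gcd(n,d)$ (Corollary \ref{cor}).

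The second series has $n=2+ad$ with $a\ge0$. Here the range of $\alpha$ falls into intervals with moduli spaces $G_0,\dots,G_L$, where $L=\lfloor\frac{d-1}2\rfloor$. In section 5 we show in one step that $G_i$ does not depend on $a$. This is \cite[Theorem 7.1]{ln}, which was proved there by induction on $i$, starting from a theorem of Hern\'andez Ruip\'erez and Tejero Prieto \cite{ht}. In section 6 we deduce the second result, which is \cite[Theorem 6.7 and Proposition 6.10]{ln}.\\

\noindent
{\bf Theorem \ref{thmB}.} {\it Let $0\le i\le L$ and $m=L-i$. Then
$$
\e_{G_i(2+ad,N,1)}=\frac{1-q^d}{1-q}+e\,\frac{(1-q^m)(1-q^{m+1})(q-q^{d-2m})}{(1-q)^2(1-q^2)}
$$
and $\e_{G_i(2+ad,d,1)}=e\cdot\e_{G_i(2+ad,N,1)}$.}\\

The proof subtracts one explicit family of rank $2$ pairs from another. It needs no analysis of critical values in rank $2+ad$, no flips, no extension groups of coherent systems and no structure theorem for $G_L$. Apart from general facts about moduli spaces and Hodge polynomials, the one result quoted in our proofs is the description of the Fourier-Mukai transforms of semistable sheaves on $C$, which takes the place of Atiyah's classification. Nothing from \cite{ln} is used. The birational and non-isomorphism statements of that paper are a separate matter, which we do not discuss.

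Several of the ideas have been used before. Polishchuk \cite{p} applied Fourier-Mukai transforms to sections of stable bundles, and \cite{ht} shows that the transforms fixing $\cO_C$ preserve stability of coherent systems for small and for large $\alpha$. Rota \cite{r} regards stable pairs as quotients in a tilted category. The decomposition in Proposition \ref{cells} is modelled on that of Bifet \cite{bi} for trivial bundles; for the resulting formula for any bundle see \cite{bfp}. The two vector spaces in the proof of Proposition \ref{sum} are those which govern the flips of Thaddeus \cite{t}, and the sum we reach is the one that wall-crossing gives in \cite{t,mov,ln}. Finally, Mozgovoy and Reineke \cite{mr} have a formula for the motive of the space of stable pairs in every rank and genus. It rests on Hall algebras and on Zagier's solution of the Harder-Narasimhan recursion, neither of which is needed here.

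\section{Hodge polynomials}

Varieties may be reducible. For a complex variety $X$ put
$$
\e_X(u,v)=\sum_{i,j,k}(-1)^{i+j+k}\,h^{i,j}(H^k_c(X,\CC))\,u^iv^j .
$$
We use three standard rules.
\begin{itemize}
\item $\e$ is additive over finite partitions into locally closed subsets.
\item $\e$ is multiplicative in Zariski locally trivial fibrations.
\item If there is a bijective morphism $X\ra Y$, then $\e_X=\e_Y$.
\end{itemize}
The third follows from the first by noetherian induction, since in characteristic $0$ such a morphism is an isomorphism over a non-empty open subset of $Y$.

Write $[j]=(1-q^j)/(1-q)$. For $j\ge1$ the symmetric product $S^jC$ is the projectivization of a bundle of rank $j$ on $\Pic^jC\simeq C$, so
\begin{equation}\label{sym}
\e_{S^0C}=1,\qquad \e_{S^jC}=e\,[j]\quad(j\ge1).
\end{equation}

A {\it family of pairs} over $X$ is a vector bundle on $C\times X$ with a section which is non-zero on each $C\times\{x\}$.

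\begin{lem}\label{same}
Let $X$ and $Y$ carry families of pairs in which the same isomorphism classes occur, each exactly once. Then $\e_X=\e_Y$.
\end{lem}

\begin{proof}
The isomorphisms between members of the two families form a scheme of finite type over $X\times Y$. Its image is constructible and is the graph of a bijection. Partition the image into locally closed subsets. Their disjoint union maps bijectively to both $X$ and $Y$.
\end{proof}

\section{Stability and Fourier-Mukai transforms}

We count torsion sheaves as semistable of slope $\infty$, and write $\mu_+(F)$ and $\mu_-(F)$ for the largest and smallest Harder-Narasimhan slopes of a coherent sheaf $F\neq0$. The following form of the stability condition is well known (compare \cite[section 4.2]{mr}).

\begin{lem}\label{stab}
Let $Q$ be the cokernel of $s:\cO_C\ra E$. Then $(E,s)$ is $\alpha$-stable if and only if
$$
\mu_+(E)<\tau<\mu_-(Q).
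$$
\end{lem}

\begin{proof}
The conditions with $V=0$ say that $\mu_+(E)<\tau$. For $V=\CC s$ the condition can be rewritten as $\mu(E/F)>\tau$, and $E/F$ runs through the non-zero locally free quotients of $Q$.
\end{proof}

In particular stability forces $\frac dn<\tau<\frac d{n-1}$, that is $0<\alpha<\frac d{n-1}$.

Now let $A=\left(\begin{smallmatrix}b'&b\\c'&c\end{smallmatrix}\right)\in{\rm SL}_2(\ZZ)$ with $b>0$ act on columns (rank, degree). Its effect on slopes is the increasing bijection
$$
f:(-b'/b,\infty]\ra(-\infty,c/b],\qquad f(x)=\frac{c'+cx}{b'+bx}.
$$
The result we quote is the following; see \cite[Theorem 3.2]{br} and \cite[Theorem 2.6, Propositions 2.8, 2.10 and 2.11]{ht}.

\begin{theorem}\label{fm}
There is a vector bundle $\cP$ on $C\times C$ such that $\Phi=Rp_{2*}(\cP\otimes p_1^*-)$ is an autoequivalence of $D^b(C)$, with inverse $Rp_{1*}(\cP^*\otimes p_2^*-)[1]$, acting on rank and degree by $A$. For each $x\in(-b'/b,\infty]$ it takes the category of semistable sheaves of slope $x$ onto the category of semistable bundles of slope $f(x)$.
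\end{theorem}

We note three formal consequences.
\begin{itemize}
\item Applying $\Phi$ and $\Phi^{-1}$ to Harder-Narasimhan filtrations, we see that $\Phi$ is an exact equivalence from the sheaves with $\mu_->-b'/b$ to the bundles with $\mu_+\le c/b$, and that $\mu_\pm(\Phi F)=f(\mu_\pm(F))$.
\item By cohomology and base change, if $\Phi$ takes every member of a flat family of sheaves to a vector bundle, then these bundles again form a family. The same is true of $\Phi^{-1}$.
\item $\Phi$ acts bijectively on $K_0(C)$, which rank and determinant identify with $\ZZ\oplus\Pic C$. So, for given rank, fixing $\det F$ is equivalent to fixing $\det\Phi F$.
\end{itemize}

\section{The Hodge polynomial of $G_0(n,d,1)$}

Put $h=\gcd(n,d)$ and $r=d/h$, and choose $A$ with $(b,c)=(n/h,r)$. Then $\Phi$ takes the torsion sheaves of length $h$ onto the semistable bundles of rank $n$ and degree $d$. Since $0<c/b$, we have $\cO_C=\Phi W$ for a vector bundle $W$, and inverting $A$ gives $\rk W=r$. Let $\Quot(W,h)$ be the variety of torsion quotients of $W$ of length $h$.

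\begin{prop}\label{quot}
$\Phi$ induces a bijective morphism
$$
\Quot(W,h)\ra G_0(n,d,1).
$$
\end{prop}

\begin{proof}
For small $\alpha>0$ no fraction with denominator at most $n$ lies in $(\frac dn,\tau]$. So by Lemma \ref{stab}, $(E,s)$ is stable if and only if $E$ is semistable and $\mu_-(Q)>\frac dn$. For semistable $E$ we have $\mu_-(Q)\ge\frac dn$ in any case. Hence the second condition says that no non-zero map from $E$ to a semistable bundle of slope $\frac dn$ kills $s$.

The maps $s:\cO_C\ra E$ with $E$ semistable correspond under $\Phi$ to the maps $\sigma:W\ra T$ with $T$ torsion of length $h$. The condition becomes that no non-zero map from $T$ to a torsion sheaf kills the image of $\sigma$. This says that $\sigma$ is surjective. Transforming the universal quotient shows that the resulting bijection is a morphism.
\end{proof}

Let $\bh=(h_0,\dots,h_{r-1})$ run through the $r$-tuples of non-negative integers with sum $h$. By an {\it affine bundle} we mean a Zariski locally trivial fibration in affine spaces.

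\begin{prop}\label{cells}
For every vector bundle $W$ of rank $r$ and every $h\ge0$ there is a bijective morphism $\bigsqcup_{\bh}Z_{\bh}\ra\Quot(W,h)$, where $Z_{\bh}$ is a tower of affine bundles over $\prod_jS^{h_j}C$ of total fibre dimension $\sum_jjh_j$. The quotients lying over $(D_0,\dots,D_{r-1})$ have determinant $\cO_C(\sum_j D_j)$.
\end{prop}

\begin{proof}
For $r=1$ we have $\Quot(W,h)=S^hC$. For $r>1$ choose a surjection $\pi:W\ra M$ onto a line bundle, with kernel $W'$. A subsheaf $K\subset W$ of colength $h$ determines an effective divisor $D_0$, of degree $h_0$ say, by $\pi(K)=M(-D_0)$. It also determines $K'=K\cap W'$, and $T'=W'/K'$ has length $h-h_0$. Given $D_0$ and $K'$, the possible $K$ correspond, through $K\mapsto K/K'$, to the splittings of
$$
0\ra T'\ra\pi^{-1}(M(-D_0))/K'\ra M(-D_0)\ra0 .
$$

Let $(D_0,T')$ vary in $B=S^{h_0}C\times Z'$, where $Z'$ is the piece with index $(h_1,\dots,h_{r-1})$ given by induction for $W'$. Write $\cD$ and $\cT'$ for the universal objects. The sheaf $\mathcal Hom(M(-\cD),\cT')$ is flat with finite support over $B$. So it has no higher direct images, and its direct image is a vector bundle of rank $h-h_0$. Therefore splittings exist over every affine open subset of $B$, and they form an affine bundle $Z_{\bh}\ra B$ of fibre dimension $h-h_0$.

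The quotients $W/K$ form a flat family over $Z_{\bh}$, this family being an extension of $M|_{\cD}$ by $\cT'$. This gives the morphism and the determinant. The total fibre dimension is $(h-h_0)+\sum_{j\ge1}(j-1)h_j=\sum_j jh_j$.
\end{proof}

\begin{cor}\label{cor}
For all $n\ge2$ and $d\ge1$,
$$
\e_{G_0(n,d,1)}=\sum_{\bh}\ \prod_{j=0}^{r-1}q^{jh_j}\,\e_{S^{h_j}C}=e\cdot\e_{G_0(n,N,1)} .
$$
\end{cor}

\begin{proof}
The two propositions give the first equality. The variety $\prod_jS^{h_j}C$ is a Zariski locally trivial fibration over $\prod_{h_j>0}\Pic^{h_j}C\simeq C^t$, where $t\ge1$. Fixing the determinant replaces $C^t$ by a copy of $C^{t-1}$, and so divides each term by $e$.
\end{proof}

\begin{theorem}\label{thmA}
If $\gcd(n,d)=2$ and $r=d/2$, then
$$
\e_{G_0(n,N,1)}=\frac{1-q^r}{(1-q)^2(1+q)}\left\{(u+v)(q-q^r)+(1+q)(1-q^{r+1})\right\}
$$
and $\e_{G_0(n,d,1)}=e\cdot\e_{G_0(n,N,1)}$.
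\end{theorem}

\begin{proof}
Either one $h_j$ equals $2$, or $h_i=h_j=1$ for some $i<j$. With indices in $\{0,\dots,r-1\}$, Corollary \ref{cor} and \eqref{sym} give
$$
\e_{G_0(n,N,1)}=(1+q)\sum_jq^{2j}+e\sum_{i<j}q^{i+j}
=(u+v)\sum_{i<j}q^{i+j}+(1+q)\sum_{i\le j}q^{i+j}.
$$
It remains to insert the Gaussian binomial sums
\[
\sum_{i<j}q^{i+j}=\frac{(1-q^r)(q-q^r)}{(1-q)(1-q^2)},\qquad
\sum_{i\le j}q^{i+j}=\frac{(1-q^r)(1-q^{r+1})}{(1-q)(1-q^2)}.\qedhere
\]
\end{proof}

\section{Isomorphism class of $G(\alpha;n+ad,d,1)$}

For $a\ge1$ let $\Phi_a$ be a transform with matrix $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$, so that $f(x)=x/(1+ax)$. It takes $\cO_C$ to a line bundle of degree $0$. After twisting $\cP$ we may assume that $\Phi_a\cO_C=\cO_C$. This is the transform used in \cite{ht} and \cite{ln}.

\begin{prop}\label{iso}
Let $\alpha>0$, $\tau=(d+\alpha)/n$ and $\alpha'=\alpha/(1+a\tau)$. Then $\Phi_a$ induces an isomorphism
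$$
G(\alpha;n,d,1)\simeq G(\alpha';n+ad,d,1),
$$
under which the fibres of the two determinant maps correspond.
\end{prop}

\begin{proof}
Note that $(d+\alpha')/(n+ad)=f(\tau)$. The functor $\Phi_a$ gives a bijection from the pairs of type $(n,d)$ with $\mu_->-1/a$ to the pairs of type $(n+ad,d)$ with $\mu_+<1/a$, and it respects families in both directions. By Lemma \ref{stab} these two classes contain all the stable pairs. Indeed, on the first side $E$ is an extension of $Q$ by $\cO_C$, so that $\mu_-\ge0$, and on the second $\mu_+<f(\tau)<1/a$.

If $(E,s)$ is in the first class, then also $\mu_-(Q)>-1/a$, so $\Phi_aQ$ is the cokernel of $\Phi_as$. As $f$ is increasing,
\[
\mu_+(E)<\tau<\mu_-(Q)\iff\mu_+(\Phi_aE)<f(\tau)<\mu_-(\Phi_aQ).\qedhere
\]
\end{proof}

Now take $n=2$ and $L=\lfloor\frac{d-1}2\rfloor$. For $\frac d2<\tau<d$ the condition of Lemma \ref{stab} can change only at the integers $\tau=d-j$ with $1\le j\le L$. The map $\alpha\mapsto\alpha'$ is an increasing bijection from $(0,d)$ to $(0,\frac d{1+ad})$, and these integers correspond to
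\begin{equation}\label{crit}
\alpha'=\frac{d-2j}{1+a(d-j)},\qquad 1\le j\le L .
\end{equation}
For any $a\ge0$ the values \eqref{crit} cut $(0,\frac d{1+ad})$ into $L+1$ intervals. As in \cite{ln}, we number them $0,\dots,L$ from the left and write $G_i(2+ad,d,1)$ for the moduli space on the $i$-th. We have proved

\begin{cor}\label{red}
$G_i(2+ad,d,1)\simeq G_i(2,d,1)$ for all $a\ge0$ and $0\le i\le L$. The latter space corresponds to the non-integral $\tau>\frac d2$ with $\lfloor d-\tau\rfloor=L-i$. \qed
\end{cor}

\section{The Hodge polynomial of $G_i(2+ad,d,1)$}

Put $m=L-i$, so that $0\le 2m<d$. By Lemma \ref{stab}, a pair $(E,s)$ of type $(2,d)$ belongs to $G_i(2,d,1)$ if and only if
\begin{enumerate}
\item[(i)] the divisor of zeros of $s$ has degree at most $m$;
\item[(ii)] $E$ has no line subbundle of degree at least $d-m$.
\end{enumerate}

\begin{prop}\label{sum}
We have
$$
\e_{G_i(2,N,1)}=\sum_{j=0}^m\e_{S^jC}\,\bigl([d-2j]-[j]\bigr)
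$$
and $\e_{G_i(2,d,1)}=e\cdot\e_{G_i(2,N,1)}$.
\end{prop}

\begin{proof}
We list the pairs satisfying (i) and subtract those which violate (ii). Let $B_j=S^jC\times\Pic^{d-j}C$, and write $1$ for the canonical section of $\cO_C(D)$.

A pair satisfying (i) is an extension
$$
0\ra\cO_C(D)\ra E\ra M\ra0,\qquad s=1,
$$
for a unique $(D,M)\in B_j$ with $0\le j\le m$. For given $(D,M)$, the isomorphism classes of such pairs are the $\CC^*$-orbits in
\begin{equation}\label{V1}
\Ext^1(M,\cO_C(D)),\qquad\mbox{of dimension } d-2j .
\end{equation}

Now suppose that a pair satisfies (i) but has a line subbundle $M$ of degree at least $d-m$. This subbundle is unique because $\deg M>d/2$, and $s$ does not lie in it because $\deg M>m$. So the image of $s$ identifies $E/M$ with some $\cO_C(D)$, where $(D,M)\in B_j$ and $0\le j\le m$. Since $H^1(M(-D))=0$, we get
$$
E=\cO_C(D)\oplus M,\qquad s=(1,t),\quad t\in H^0(M).
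$$
Conversely, every pair of this form satisfies (i) and violates (ii). An isomorphism between two of them preserves $M$, so it can only rescale $t$ and add to it an element of $H^0(M(-D))$. For given $(D,M)$, the isomorphism classes are therefore the $\CC^*$-orbits in
\begin{equation}\label{V2}
H^0(M)/H^0(M(-D)),\qquad\mbox{of dimension } j .
\end{equation}

The spaces \eqref{V1} and \eqref{V2} form vector bundles on $B_j$. Cut $B_j$ into affine pieces on which they are trivial, and on each piece lift a frame of \eqref{V2} to the bundle of the spaces $H^0(M)$. The $\CC^*$-orbits in $\CC^k$ are represented by $0$ and the vectors whose first non-zero coordinate is $1$, a disjoint union of affine spaces with Hodge polynomial $1+[k]$. Taking these representatives, we obtain varieties $X$ and $Y$ with families which contain each pair of the first and of the second list, respectively, exactly once. Moreover
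$$
\e_X=\sum_{j=0}^m\e_{B_j}(1+[d-2j]),\qquad \e_Y=\sum_{j=0}^m\e_{B_j}(1+[j]).
$$
The stable pairs form an open subset of $X$, which maps bijectively to $G_i(2,d,1)$. Its complement has Hodge polynomial $\e_Y$ by Lemma \ref{same}. Hence $\e_{G_i(2,d,1)}=\e_X-\e_Y$. Fixing the determinant means putting $M=N(-D)$ in both lists, which replaces $B_j$ by $S^jC$. Since $\e_{B_j}=e\cdot\e_{S^jC}$, both formulas follow.
\end{proof}

\begin{theorem}\label{thmB}
Let $a\ge0$, $0\le i\le L$ and $m=L-i$. Then
$$
\e_{G_i(2+ad,N,1)}=\frac{1-q^d}{1-q}+e\,\frac{(1-q^m)(1-q^{m+1})(q-q^{d-2m})}{(1-q)^2(1-q^2)}
$$
and $\e_{G_i(2+ad,d,1)}=e\cdot\e_{G_i(2+ad,N,1)}$.
\end{theorem}

\begin{proof}
By Proposition \ref{iso} and Corollary \ref{red} we may take $a=0$. By Proposition \ref{sum} and \eqref{sym}, we must show that the second fraction, call it $R_m$, equals $\sum_{j=1}^m[j]([d-2j]-[j])$. Clearly $R_0=0$. The identity
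$$
(1-q^{j+1})(q-q^{d-2j})-(1-q^{j-1})(q-q^{d-2j+2})=(1-q^2)(q^j-q^{d-2j})
$$
gives
\[
R_j-R_{j-1}=\frac{(1-q^j)(q^j-q^{d-2j})}{(1-q)^2}=[j]\bigl([d-2j]-[j]\bigr).\qedhere
\]
\end{proof}

\begin{rem}
In \cite{ln} the formula is written with $\gamma=d-2L\in\{1,2\}$. To pass to that form, substitute $m=\frac{d-\gamma}2-i$ and $d-2m=\gamma+2i$.
\end{rem}

\begin{rem}
Stability does change at each of the values \eqref{crit}, so these are exactly the critical values. Indeed, if the section $(1,t)$ of a pair in the second list has $m$ zeros, then $\deg D=m$ and $t$ vanishes on $D$, so the pair is a split extension. Hence the non-split extensions with $j=m$ in the first list are stable. They exist because $d>2m$, and they violate (i) when $m$ is lowered.
\end{rem}

\end{document}
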